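\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introTheorem}{Theorem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\coeff}{coeff}

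\begin{document}

\title{Cohen--Macaulay $T$-Varieties of Complexity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Cohen--Macaulay complexity-one $T$-varieties in terms of their polyhedral divisors. This completes, in
complexity one, the partial criteria of Alvaro Liendo and Hendrik S\"u\ss{}. For rational varieties of dimension at most three
the answer involves only the polyhedral coefficients. We show that this fails in dimension four, and that in higher dimensions
the Cohen--Macaulay property can detect an arbitrary polynomial equation between the points which carry the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Normal toric varieties are Cohen--Macaulay by a theorem of Melvin Hochster \cite{Ho}. For normal affine varieties with a good
action of a one-dimensional torus, Kei-ichi Watanabe expressed the Cohen--Macaulay property through the cohomology of the
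multiples of a $\bQ$-divisor \cite{Wa}. Both classes fit into the theory of polyhedral divisors of Klaus Altmann and J\"urgen
Hausen \cite{AH}, and one would like to read off the Cohen--Macaulay property from a polyhedral divisor in general.

Alvaro Liendo and Hendrik S\"u\ss{} took up this problem in \cite{LS}. They characterized rational, factorial and
$\bQ$-Gorenstein singularities, but their criteria for the Cohen--Macaulay property remained partial, even in complexity one.
There, in dimension at least three, they showed that it is equivalent to having rational singularities if the singularity is
isolated or if the canonical toroidal model has no exceptional divisor, cf.\ \cite[Section 5]{LS}. To our knowledge the general
complexity-one case has been open since then. We settle it here, over an algebraically closed field of characteristic zero.

Let $X=\spec A$ be given by a p-divisor $\cD$ with tailcone $\sigma$ on a smooth projective curve $C$, and let $\fm\subset A$ be
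the ideal of the closed orbit. Every face $\tau$ of $\sigma$ which meets $\deg\cD$ comes with a p-divisor $\cD^\tau$ (see
(\ref{subsec:marked})). For a character $u$, the spaces $H^1(C,\floor{\cD^\tau(u)})$ fit together to a complex $K_\bullet(u)$ of
finite-dimensional vector spaces, in which $\tau$ contributes to the degree $\dim\tau$ (see (\ref{subsec:construction})).
Theorem \ref{thm:main} reads as follows:

\begin{introTheorem}
For $i\le\dim\sigma$ one has $H^i_\fm(A)_u\cong H_{\dim\sigma+2-i}(K_\bullet(u))$. The variety $X$ is Cohen--Macaulay if and only
if all the complexes $K_\bullet(u)$ are exact in degrees $\ge2$.
\end{introTheorem}

\noindent
In several situations the linear algebra can be eliminated. We obtain a numerical criterion for threefolds (Corollary
\ref{cor:threefolds}), a polyhedral condition which is sufficient in every genus (Proposition \ref{prop:simplicial}), and a
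topological criterion for sufficiently divisible p-divisors on curves of positive genus (Proposition \ref{prop:topological}).

For $C=\bP^1$, the criterion of \cite{LS} for rational singularities involves only the polyhedral coefficients of $\cD$, and not
the points to which they are attached. One might hope for the same here. This is true up to dimension three, but false in
dimension four (Example \ref{ex:fourfold}). More drastically, Theorem \ref{thm:universal} gives the following:

\begin{introTheorem}
For every non-constant polynomial $F\in\bK[z_1,\dots,z_m]$ there is a family $\cD_z$ of p-divisors on $\bP^1$, with fixed
polyhedral coefficients at the moving points $z_1,\dots,z_m$ and at finitely many fixed points, such that $\TV(\cD_z)$ is
Cohen--Macaulay if and only if $F(z)\neq0$.
\end{introTheorem}

Section \ref{sec:prelim} collects what we need about polyhedral divisors and about the faces of a cone.

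Section \ref{sec:loccoh} contains the proof of the criterion. It rests on two known devices. The first is the comparison of
local cohomology with the higher direct images under a resolution, as in \cite{HO,Ko}. The second is Masa-Nori Ishida's complex
for affine semigroup rings \cite{Is}, \cite[Section 6.2]{BH}, which we adapt to a module over $A$.

Section \ref{sec:comb} treats the cases in which the criterion becomes numerical or combinatorial.

Section \ref{sec:position} constructs the families which show that it cannot be combinatorial in general.

\section{Preliminaries}
\label{sec:prelim}

Our references for polyhedral divisors are \cite{AH} and \cite{LS}. Throughout,
\begin{itemize}
\item[--] $\bK$ is an algebraically closed field of characteristic zero.
\item[--] $N$ and $M$ are dual lattices of rank $d$, and $T=\spec\bK[M]$.
\item[--] cones are pointed and polyhedral, and $\kappa\le\tau$ means that $\kappa$ is a face of $\tau$.
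\item[--] for a divisor $E$ on a curve $C$ we write $H^i(E)=H^i(C,\cO_C(E))$, and $h^i(E)$ for its dimension.
\end{itemize}

\subsection{Polyhedral Divisors on Curves}
\label{subsec:pdiv}
Let $C$ be a smooth curve and $\sigma\subset N_\bQ$ a cone. A polyhedral divisor is a formal sum $\cD=\sum_P\cD_P\otimes[P]$ of
non-empty polyhedra in $N_\bQ$ with tailcone $\sigma$, almost all equal to $\sigma$. We put $\deg\cD=\sum_P\cD_P$ and
\[\cD(u)=\sum_P\min\langle\cD_P,u\rangle\,[P]\qquad(u\in\sigma^\vee).\]
If $C$ is affine, every such $\cD$ is called a \emph{p-divisor}. If $C$ is projective, one requires that
$\deg\cD\subsetneq\sigma$ and that $\cD(u)$ has a principal multiple whenever its degree is zero. To a p-divisor one attaches
\[\cA=\cA(\cD)=\bigoplus_{u\in\sigma^\vee\cap M}\cO_C(\floor{\cD(u)})\,\chi^u,\qquad A=\Gamma(C,\cA),\qquad X=\TV(\cD)=\spec A.\]
By \cite[Theorems 3.1 and 3.4]{AH}, $X$ is a normal variety of dimension $d+1$ with an effective $T$-action, every such affine
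variety arises in this way, and the map $\widetilde X:=\spec_C\cA\to X$ is proper and birational. The variety $\widetilde X$ is
toroidal, hence Cohen--Macaulay with rational singularities, cf.\ \cite{LS}.

Every normal $T$-variety is covered by invariant affine open sets, so the affine case is all we have to consider. If $C$ is
affine, then $X=\widetilde X$ is Cohen--Macaulay. \emph{From now on $C$ is projective.} We put $s=\dim\sigma$ and
\[\fm=\bigoplus_{u\notin\sigma^\perp}A_u.\]
For $u\in\sigma^\perp$ the divisor $\cD(u)=-\cD(-u)$ has degree zero. Hence the homogeneous elements of $A\setminus\fm$ are
units, and their degrees form a subgroup of finite index in $\sigma^\perp\cap M$. Thus $\fm$ is a prime ideal of height $s+1$
which contains every proper homogeneous ideal, and $V(\fm)$ is the unique closed orbit. The non-Cohen--Macaulay locus is closed
and invariant, so it is empty or contains $V(\fm)$. It follows that
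\begin{equation}\label{eq:CM}
X\text{ is Cohen--Macaulay}\quad\Longleftrightarrow\quad H^i_\fm(A)=0\ \text{ for all } i\le s.
\end{equation}

\subsection{Marked Faces}
\label{subsec:marked}
Following Nathan Ilten and S\"u\ss{} \cite{IS}, we call a face $\tau\le\sigma$ \emph{marked} if $\tau\cap\deg\cD\ne\emptyset$.
The face $\sigma$ is marked, the face $0$ is not, and every face containing a marked face is marked.

Write $\tau=\sigma\cap w^\perp$ with $w\in\sigma^\vee$. Then $\tau$ is marked if and only if $\deg\cD(w)=0$. In this case we put
\[\cD^\tau=\sum_P\face(\cD_P,w)\otimes[P],\]
where $\face(\cD_P,w)$ is the face on which $w$ is minimal. This polyhedral divisor has tailcone $\tau$ and degree
$\tau\cap\deg\cD$. It does not depend on $w$, because a face of a Minkowski sum determines its summands. For marked faces
$\kappa\le\tau$ and $u\in\tau^\vee$ we have
\begin{equation}\label{eq:monotone}
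\cD^\tau(u)\le\cD^\kappa(u),\quad\text{with equality if both sides have the same degree.}
\end{equation}

\subsection{Complexes of Faces}
\label{subsec:faces}
We orient the faces of $\sigma$ and denote the incidence numbers by $[\tau:\kappa]$. Let $E_\bullet$ be the complex of
$\bK$-vector spaces with one basis vector of degree $\dim\tau$ for each face $\tau$, and with these numbers as differential.
Up to a shift, it is the augmented cellular chain complex of a cross section $\bar\sigma$ of $\sigma$. A set $S$ of faces which
contains all faces lying between two of its members defines a subquotient complex $E_\bullet(S)$.

We will repeatedly use that a complex with a finite filtration is exact in every degree in which all graded pieces are exact.

\begin{lemma}
\label{lem:faces}
The complex $E_\bullet(S)$ is exact in the following cases.
\begin{enumerate}
\item $S=\{\tau\mid\tau\cap\kappa=\lambda\}$, where $\lambda\le\kappa$ are proper faces of $\sigma$.
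\item $S=\{\tau\ge\kappa\mid u>0\text{ on }\tau\setminus\kappa\}$, where the linear form $u$ vanishes on the face $\kappa$ and
is positive somewhere on $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The faces containing $\lambda$ yield the augmented chain complex of a non-empty polytope, which is exact. Filter it by
$\dim(\tau\cap\kappa)$. The graded pieces are sums of the complexes in question for the faces $\lambda'$ with
$\lambda\le\lambda'\le\kappa$. So the claim follows by descending induction on $\lambda$.

(2) We use induction on $s-\dim\kappa$. Dividing by the span of $\kappa$, we may assume that $\kappa=0$. Write
$\bar\sigma=\sigma\cap\{h=1\}$ with a linear form $h$. Subtract a small positive multiple of $h$ from $u$ and perturb it
further, so that $S$ is unchanged and $u$ takes distinct values on the vertices of $\bar\sigma$. Now filter by the lowest vertex
$p$ of a face. The piece which belongs to $p$ is the complex of type (2) for the ray through $p$ and the form $u-u(p)h$. By
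induction it is exact unless $p$ is the highest vertex. The ray through the highest vertex and the face $0$ form an exact
subcomplex.
\end{proof}

\section{Local Cohomology}
\label{sec:loccoh}

In this section we compute the modules which occur in \eqref{eq:CM}. We first pass from $A$ to the graded $A$-module
\[R=H^1(C,\cA)=\bigoplus_{u\in\sigma^\vee\cap M}H^1(\floor{\cD(u)}),\]
which vanishes if and only if $X$ has rational singularities. The advantage of $R$ is that it is supported on finitely many
orbits, so that it can be treated by toric methods.

\subsection{Construction}
\label{subsec:construction}

\begin{definition}
For $u\in M$ and $\tau\le\sigma$ we put $H^\tau(u)=H^1(\floor{\cD^\tau(u)})$ if $\tau$ is marked and $u\in\tau^\vee$, and
$H^\tau(u)=0$ otherwise. For $\kappa\le\tau$ the inequality \eqref{eq:monotone} induces a map $H^\tau(u)\to H^\kappa(u)$.
Multiplying these maps by $[\tau:\kappa]$, we obtain a complex
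\[K_\bullet(u):\quad0\to H^\sigma(u)\to\bigoplus_{\dim\tau=s-1}H^\tau(u)\to\dots\to\bigoplus_{\dim\tau=1}H^\tau(u)\to0\]
in the homological degrees $s,\dots,1$.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $\cD$ be a p-divisor on a smooth projective curve, with tailcone of dimension $s$. Then
\[H^i_\fm(A)_u\cong H_{s+2-i}(K_\bullet(u))\qquad\text{for all } i\le s \text{ and } u\in M.\]
In particular, $\TV(\cD)$ is Cohen--Macaulay if and only if $H_j(K_\bullet(u))=0$ for all $j\ge2$ and all $u\in M$.
\end{theorem}

The proof is given in (\ref{subsec:proofMain}), after two lemmas.

\subsection{Passing to the First Cohomology}

\begin{lemma}
\label{lem:shift}
For $i\le s$ there is an isomorphism of graded modules $H^i_\fm(A)\cong H^{i-2}_\fm(R)$.
\end{lemma}

\begin{proof}
The complex $B=\RG(C,\cA)=\RG(\widetilde X,\cO)$ of graded $A$-modules has cohomology $A$ in degree zero and $R$ in degree one.
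This gives exact sequences
\[H^{i-1}_\fm(B)\to H^{i-2}_\fm(R)\to H^i_\fm(A)\to H^i_\fm(B),\]
and it suffices to show that $H^i_\fm(B)=0$ for $i\le s$.

Choose a resolution $Y\to\widetilde X$. Since $\widetilde X$ has rational singularities, $B\cong\RG(Y,\cO_Y)$. By Grothendieck
duality for $Y\to X$ and local duality over the $(s+1)$-dimensional ring $A_\fm$, the module $H^i_\fm(B)_\fm$ is the Matlis
dual of $H^{s+1-i}(Y,\omega_Y)_\fm$. For $i\le s$ this is zero by the Grauert--Riemenschneider theorem \cite{GR}, which says
that the higher direct images of $\omega_Y$ under a resolution vanish. Finally, a graded module whose localization at $\fm$
vanishes is zero, because the annihilator of a non-zero homogeneous element lies in $\fm$.
\end{proof}

\subsection{Localizations}
For a non-zero homogeneous element $f\in A_w$ we put $\tau(f)=\sigma\cap w^\perp$. Then $\tau(ff')=\tau(f)\cap\tau(f')$, and
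$f\in\fm$ if and only if $\tau(f)\ne\sigma$. Every face is of the form $\tau(f)$, since every $\cD(w)$ has a multiple with a
non-zero section. Let $R^\tau=\bigoplus_{u\in M}H^\tau(u)$.

\begin{lemma}
\label{lem:localization}
We have $R_f=R^{\tau(f)}$. Under these identifications, the localization maps $R_f\to R_{ff'}$ are the maps of
(\ref{subsec:construction}).
\end{lemma}

\begin{proof}
Write $f=\varphi\chi^w$ and $\tau=\tau(f)$. The space $(R_f)_u$ is the direct limit of the spaces $R_{u+kw}$, and
$u+kw\in\sigma^\vee$ holds for large $k$ if and only if $u\in\tau^\vee$.

If $\tau$ is not marked, then $\deg\cD(w)>0$. For $u\in\tau^\vee$ the degree of $\floor{\cD(u+kw)}$ therefore tends to infinity,
and $R_f=0$.

If $\tau$ is marked, the effective divisor $\divisor\varphi+\cD(w)$ has degree zero, so $\cD(w)=-\divisor\varphi$. For
$u\in\tau^\vee$ and large $k$, the minimum of $u+kw$ on $\cD_P$ is attained on $\face(\cD_P,w)$. Hence
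\[\cD(u+kw)=\cD^\tau(u)-k\divisor\varphi.\]
This shows that $\cA_f=\cA(\cD^\tau)$ as subsheaves of the constant sheaf $\bK(C)[M]$. Since cohomology commutes with
localization, both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:proofMain}
By Lemma \ref{lem:localization}, $K_\bullet=\bigoplus_uK_\bullet(u)$ is a complex of graded $A$-modules with
$K_j=\bigoplus_{\dim\tau=j}R^\tau$ and $K_s=R$. For $\tau\ne\sigma$ some element of $\fm$ acts invertibly on $R^\tau$, so that
$\RG_\fm(R^\tau)=0$. Consequently
\[\RG_\fm(K_\bullet)\cong\RG_\fm(R)[s].\]

Now let $f\in\fm$ be non-zero and homogeneous, and put $\kappa=\tau(f)\neq\sigma$. In the localized complex $(K_\bullet)_f$ the
face $\tau$ contributes $R^{\tau\cap\kappa}$. Filter this complex by $\dim(\tau\cap\kappa)$. The graded pieces are sums of the
complexes
\[R^\lambda\otimes_\bK E_\bullet(\{\tau\mid\tau\cap\kappa=\lambda\}),\qquad\lambda\le\kappa,\]
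which are exact by Lemma \ref{lem:faces}(1). Thus $(K_\bullet)_f$ is exact. Since finitely many such $f$ generate $\fm$, the
homology of $K_\bullet$ is $\fm$-power torsion, and so $\RG_\fm(K_\bullet)\cong K_\bullet$.

Comparing the two isomorphisms gives $H^i_\fm(R)\cong H_{s-i}(K_\bullet)$ as graded modules. The theorem follows from Lemma
\ref{lem:shift} and \eqref{eq:CM}. \qed

\begin{remark}
a) Suppose that no ray is marked. Then $K_1=0$, so $X$ is Cohen--Macaulay if and only if all local cohomology of the finitely
generated module $R$ vanishes, that is, if and only if $R=0$. This is the second case of \cite{LS} quoted in the introduction.

b) Let $C=\bP^1$ and let $\ell$ be the number of non-trivial coefficients. If $H^\tau(u)\ne0$, then $\floor{\cD^\tau(u)}$ has
degree between $-\ell$ and $-2$. A map $H^\tau(u)\to H^\kappa(u)$ between non-zero terms is Serre dual to the multiplication by
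the binary form with divisor $\floor{\cD^\kappa(u)}-\floor{\cD^\tau(u)}$. This divisor is supported on the $\ell$ points and has
degree at most $\ell-2$. So only finitely many complexes $K_\bullet(u)$ occur up to isomorphism, and the criterion amounts to
finitely many rank conditions.
\end{remark}

\section{Numerical and Combinatorial Criteria}
\label{sec:comb}

\subsection{Threefolds}
If $s=1$, the condition of Theorem \ref{thm:main} is empty. Together with the following statement this covers all varieties of
dimension at most three.

\begin{corollary}
\label{cor:threefolds}
Let $s=2$. For $u\in\sigma^\vee\cap M$ put $D=\floor{\cD(u)}$, and put $D_i=\floor{\cD^{\rho_i}(u)}$ for each marked ray
$\rho_i$. Then $X$ is Cohen--Macaulay if and only if, for all such $u$,
\[h^1(D)=\begin{cases}
0&\text{if no ray is marked,}\\
h^1(D_1)&\text{if only $\rho_1$ is marked,}\\
h^1(D_1)+h^1(D_2)-h^1(\max(D_1,D_2))&\text{if both rays are marked.}
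\end{cases}\]
For $C=\bP^1$ this condition depends only on the polyhedral coefficients of $\cD$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} asks for $H^1(D)\to\bigoplus_iH^1(D_i)$ to be injective. By Serre duality this means that the subspaces
$H^0(K_C-D_i)$ span $H^0(K_C-D)$. If there are two of them, their intersection is $H^0(K_C-\max(D_1,D_2))$. On $\bP^1$, the
number $h^1$ depends only on the degree.
\end{proof}

\subsection{Simplicial Tailcones}

\begin{proposition}
\label{prop:simplicial}
If $\sigma$ is simplicial and every vertex of $\deg\cD$ lies on a ray of $\sigma$, then $X$ is Cohen--Macaulay.
\end{proposition}

\begin{proof}
Every marked ray $\rho$ contains exactly one vertex $v_\rho$ of $\deg\cD$. Fix $u$ and order the marked rays such that
$\langle v_\rho,u\rangle$ is non-decreasing. A marked face $\tau$ contains a vertex of $\deg\cD$, hence a marked ray. Let $\rho$
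be the first one. If $u\in\tau^\vee$, then $\deg\cD^\tau(u)=\langle v_\rho,u\rangle$, so $H^\tau(u)=H^\rho(u)$ by
\eqref{eq:monotone}.

Filter $K_\bullet(u)$ by this first ray. The piece which belongs to $\rho$ is $H^\rho(u)\otimes E_\bullet(S)$ with
$S=\{\tau\mid\rho\le\tau\le\tau_\rho\}$. Here $\tau_\rho$ is spanned by $\rho$, the later marked rays, and the unmarked rays on
which $u\ge0$. This piece is exact if $\tau_\rho\ne\rho$, and it is concentrated in degree one otherwise.
\end{proof}

\subsection{Non-Special p-Divisors}
We call $\cD$ \emph{non-special} if $H^1(\floor{\cD(u)})=0$ for all $u\in\sigma^\vee\cap M$ with $\deg\cD(u)>0$. This holds on
an elliptic curve if all coefficients have lattice vertices. On any curve it holds for $k\cD$ once $k$ is sufficiently
divisible. For a marked face $\tau$, let $U_\tau\subset\bar\tau$ be the union of the cross sections of its unmarked faces. The
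next result is an analogue of Gerald Reisner's criterion \cite{Re} and of its version for toric face rings \cite{BBR}.

\begin{proposition}
\label{prop:topological}
Let $\cD$ be a non-special p-divisor on a curve of positive genus. Then $X$ is Cohen--Macaulay if and only if, for every marked
face $\tau$, the space $U_\tau$ is empty or $\bK$-acyclic.
\end{proposition}

\begin{proof}
Let $u\in\tau^\vee$ and $\kappa=\tau\cap u^\perp$. We claim that $H^\tau(u)=H^\kappa(u)$. If $\kappa$ is marked, then
$\cD^\tau(u)$ and $\cD^\kappa(u)$ have degree zero and \eqref{eq:monotone} applies. If $\tau$ is marked and $\kappa$ is not,
then $\cD^\tau(u)$ has positive degree. By the proof of Lemma \ref{lem:localization} it differs from some $\cD(u+kw)$ by a
principal divisor, so both sides vanish. They also vanish if $\tau$ is not marked.

Suppose that $-u\notin\sigma^\vee$. Filter $K_\bullet(u)$ by $\dim(\tau\cap u^\perp)$. The pieces are sums of complexes
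$H^\kappa(u)\otimes E_\bullet(S)$ with $S$ as in Lemma \ref{lem:faces}(2), so $K_\bullet(u)$ is exact.

Suppose that $-u\in\sigma^\vee$, and put $\tau=\sigma\cap u^\perp$. Only the marked faces of $\tau$ contribute to
$K_\bullet(u)$, and by \eqref{eq:monotone} each of them contributes $H^\tau(u)$. So $K_\bullet(u)=0$ if $\tau$ is not marked,
and otherwise
\[H_j(K_\bullet(u))\cong H^\tau(u)\otimes H_{j-1}(\bar\tau,U_\tau;\bK).\]
The second factor vanishes for all $j\ge2$ if and only if $U_\tau$ is empty or acyclic. Every marked $\tau$ occurs for some $u$
with $\cD(-u)$ principal, and then $H^\tau(u)\cong H^1(C,\cO_C)\ne0$.
\end{proof}

\begin{remark}
The variety $\TV(k\cD)$ is the quotient of $X$ by the $k$-torsion subgroup of $T$, so it is Cohen--Macaulay if $X$ is. In
positive genus the condition on the spaces $U_\tau$ is therefore necessary for every p-divisor.
\end{remark}

\begin{example}
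Let $C$ be elliptic, let $\sigma$ be the cone over a lattice square, and let $\cD=([v,v']+\sigma)\otimes[P]$ for two vertices
$v\ne v'$ of the square. If they are adjacent, every $U_\tau$ is empty, a point or an edge, and $X$ is Cohen--Macaulay. If they
are opposite, $U_\sigma$ consists of two points, and $X$ is not. In both cases $R_0=H^1(C,\cO_C)\neq0$, so the singularities are
not rational.
\end{example}

\section{Moving the Points}
\label{sec:position}

From now on $C=\bP^1$. We fix the polyhedral coefficients and vary the points which carry them. When points collide, their
coefficients are added.

\begin{theorem}
\label{thm:universal}
Let $F\in\bK[z_1,\dots,z_m]$ be non-constant. There are a lattice $N$, polyhedra
$\Delta_1,\dots,\Delta_m,\Delta'_1,\dots,\Delta'_l\subset N_\bQ$ with a common tailcone, and points $P_1,\dots,P_l\in\bP^1$
such that
\[\cD_z=\sum_{j=1}^m\Delta_j\otimes[z_j]+\sum_{k=1}^l\Delta'_k\otimes[P_k]\]
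is a p-divisor for every $z\in\bK^m$, and $\TV(\cD_z)$ is Cohen--Macaulay if and only if $F(z)\ne0$.
\end{theorem}

We prove this in (\ref{subsec:proofUniversal}), using a construction which detects the linear dependence of binary forms.

\subsection{A Lemma on Cubes}
\label{subsec:cube}
Let $d\ge3$ and $N=\bZ^d$, with standard basis $e_1,\dots,e_d$. We write $[d]=\{1,\dots,d\}$ and $\one=(1,\dots,1)$, and
$|u|=u_1+\dots+u_d$ for $u\in M$. Choose distinct points $Q_0,\dots,Q_{3d+3}\in\bP^1$ and put
\[G=\frac1{d+1}\big([Q_1]+\dots+[Q_{3d+3}]\big)-\frac{d+1}d\,[Q_0],\qquad c=\deg G=2-\frac1d.\]
This divisor satisfies
\begin{equation}\label{eq:G}
\deg\floor{dG}=-d-1\qquad\text{and}\qquad\deg\floor{kG}\ge0\quad\text{for all integers }k>d.
\end{equation}
Indeed, $\floor x\ge x/2$ for $x\ge1$, so $\deg\floor{kG}>3k/2-4k/3-1>-1$ for $k>d$.

Consider the cube $\Pi=[c,c+d-1]^d$ and the cone $\sigma=\bQ_{\ge0}\Pi$. Given non-zero binary forms $f_1,\dots,f_d$ of degree
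$d-1$ with zero divisors $Z_1,\dots,Z_d$, we define
\begin{equation}\label{eq:cube}
\cD_P=\coeff_P(G)\cdot\one+\sum_{i=1}^d\coeff_P(Z_i)\cdot[0,e_i]+\sigma.
\end{equation}
Then $\deg\cD=\Pi+\sigma\subsetneq\sigma$, so $\cD$ is a p-divisor on $\bP^1$, with $s=d$.

\begin{lemma}
\label{lem:cube}
The variety $\TV(\cD)$ is Cohen--Macaulay if and only if $f_1,\dots,f_d$ are linearly independent. Otherwise it has depth two at
its fixed point.
\end{lemma}

\begin{proof}
\emph{The faces of $\sigma$.} We call the coordinate values $c$ and $c+d-1$ \emph{low} and \emph{high}. A face of $\Pi$ is
\emph{mixed} if on it some coordinate is constantly low and some coordinate is constantly high. With $\lambda=(c+d-1)/c$ we
have
\[\sigma=\{x\mid x_j\le\lambda x_i\text{ for all }i\ne j\},\]
because a non-zero solution of these inequalities is positive and lies in $\Pi$ once its smallest coordinate is scaled to $c$.
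The facet $x_j=\lambda x_i$ is the cone over the face of $\Pi$ on which $x_i$ is low and $x_j$ is high. Hence the faces
$\tau\ne0,\sigma$ correspond bijectively to the mixed faces $\Phi=\tau\cap\Pi$, and $\dim\tau=\dim\Phi+1$. To $\tau=\sigma$ we
assign $\Phi=\Pi$. All non-zero faces are marked.

We label a vertex of $\Pi$ by the set $p\subset[d]$ of its high coordinates. Fix $u\in M$ and put
\[H_p=H^1\Big(\floor{|u|G}+\sum_{i\in p}u_iZ_i\Big)\]
if $u\ge0$ at the vertex $p$, and $H_p=0$ otherwise. By \eqref{eq:cube} we have $H^\tau(u)=H_p$ for any vertex $p$ at which $u$
attains its minimum on $\Phi$.

\emph{A filtration.} Choose $I\subset[d]$ such that $u_i\ge0$ for $i\in I$ and $u_i\le0$ for $i\notin I$. On every face $\Phi$
the function $\varepsilon=\sum_{i\in I}x_i-\sum_{i\notin I}x_i$ has a unique minimizing vertex $p(\Phi)$, and this vertex also
minimizes $u$. Filter $K_\bullet(u)$ by the value $\varepsilon(p(\Phi))$. The graded pieces are sums of complexes
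$H_p\otimes E_\bullet(S_p)$, where $S_p$ consists of the non-zero faces with $p(\Phi)=p$.

A face of $\Pi$ with $p(\Phi)=p$ is given by its set of free coordinates $J'\cup J''$, where $J'\subset I\setminus p$ and
$J''\subset p\setminus I$. It is mixed if and only if $J'\ne[d]\setminus p$ and $J''\ne p$. In particular there is no such mixed
face for $p=\emptyset$ or $p=[d]$. For any other $p$, the mixed faces span the tensor product of a complex on the sets $J'$ and
a complex on the sets $J''$, with $(J',J'')$ in degree $|J'|+|J''|+1$. Recall that the complex of all subsets of a non-empty set
is exact, while that of its proper subsets has one-dimensional homology, in the top degree. Therefore
\begin{itemize}
\item[--] the first factor is exact unless $I\subset p$ or $I\cup p=[d]$,
\item[--] the second factor is exact unless $p\subset I$ or $I\cap p=\emptyset$.
\end{itemize}
Finally, $\sigma$ itself belongs to $S_p$ for $p=[d]\setminus I$. We now distinguish three cases.

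\emph{All $u_i$ are negative.} Then $u<0$ on $\Pi$ and $K_\bullet(u)=0$.

\emph{The $u_i$ are neither all negative nor all positive.} Then we can choose $I\ne\emptyset,[d]$, and only $p=I$ and
$p=[d]\setminus I$ can contribute homology. For $p=I$, the set $S_p$ consists of a single ray. For $p=[d]\setminus I$, the mixed
faces contribute a one-dimensional homology in degree $d-1$. The boundary of $\sigma$ is a non-zero cycle of this degree, so
$E_\bullet(S_p)$ is exact. Thus $K_\bullet(u)$ is exact in degrees $\ge2$.

\emph{All $u_i$ are positive.} Then $I=[d]$, and every $H_p$ is a quotient of $H_\emptyset=H^\sigma(u)$. If $u\ne\one$, then
$|u|>d$ and $K_\bullet(u)=0$ by \eqref{eq:G}. For $u=\one$, the divisor which defines $H_p$ has degree $-d-1+|p|(d-1)$. So
$H_p$ has dimension $d$ for $p=\emptyset$, dimension one for $|p|=1$, and vanishes otherwise. The piece for $p=\emptyset$ is
$H_\emptyset$, placed in degree $d$. Each of the $d$ pieces for $p=\{i\}$ has one-dimensional homology, in degree $d-1$. Hence
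$K_\bullet(\one)$ has homology only in the degrees $d$ and $d-1$, and of the same dimension in both.

The facet $x_j=\lambda x_i$ has $p(\Phi)=\{j\}$, so
\[H_d(K_\bullet(\one))=\ker\Big(H^1(\floor{dG})\to\bigoplus_{j=1}^dH^1(\floor{dG}+Z_j)\Big).\]
Serre duality identifies the dual of $H^1(\floor{dG})$ with the space $V$ of binary forms of degree $d-1$, and the dual of this
kernel with $V/\langle f_1,\dots,f_d\rangle$. The lemma now follows from Theorem \ref{thm:main}, which identifies the kernel
with $H^2_\fm(A)_\one$.
\end{proof}

\begin{example}
\label{ex:fourfold}
Take $d=3$ and, in an affine coordinate $t$,
\[f_1=t^2-1,\qquad f_2=t^2-4,\qquad f_3=(t-3)(t-z).\]
Choose the $Q_k$ different from $\pm1,\pm2,\pm3$. As long as $z$ avoids the $Q_k$ and $\pm1,\pm2,3$, formula \eqref{eq:cube}
gives rational fourfolds with the same polyhedral coefficients at nineteen distinct points. They are Cohen--Macaulay for
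$z\ne-3$, but not for $z=-3$. By Corollary \ref{cor:threefolds} there is no such example of smaller dimension.
\end{example}

\subsection{Proof of Theorem \ref{thm:universal}}
\label{subsec:proofUniversal}
We first replace $F$ by a determinant, by a standard linearization in the spirit of Leslie Valiant \cite{Va}. Write
$F=\sum_\mu c_\mu\mu$, where $\mu$ runs through all $r\ge2$ monomials of degree at most $\deg F$. For each $\mu\ne1$ choose a
variable $z_j$ which divides it. Consider the following $r$ linear equations in $r$ unknowns $y_\mu$:
\[y_\mu=z_j\,y_{\mu/z_j}\quad(\mu\ne1),\qquad\sum_\mu c_\mu y_\mu=0.\]
The first group says that $y_\mu=\mu(z)y_1$, so there is a non-zero solution if and only if $F(z)=0$. The rows of this system
have the form $\alpha_k+z_{j(k)}\beta_k$ with constant vectors $\alpha_k,\beta_k\in\bK^r$ for $1\le k\le r$. They are linearly
independent if and only if $F(z)\ne0$.

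Put $d=2r$ and identify the space $V$ of binary forms of degree $d-1$ with the polynomials in $t$ of degree less than $2r$.
Define a linear map $\psi:V\to\bK^r$ by
\[\psi(t^{2k-1})=\alpha_k,\qquad\psi(t^{2k-2})=-\beta_k\qquad(1\le k\le r),\]
and let $f_k=(t-z_{j(k)})\,t^{2k-2}$. Then $\psi(f_k)=\alpha_k+z_{j(k)}\beta_k$. Since $F$ does not vanish identically, $\psi$
is surjective. Let $f_{r+1},\dots,f_{2r}$ be a basis of its kernel. Then $f_1,\dots,f_d$ are linearly independent if and only
if $F(z)\ne0$.

The divisors $Z_{r+1},\dots,Z_{2r}$ do not depend on $z$, and for $k\le r$ we have
\[Z_k=[z_{j(k)}]+(2k-2)[0]+(d-2k)[\infty].\]
So the p-divisor \eqref{eq:cube} has the required shape, with $\Delta_j=\sigma+\sum_{j(k)=j}[0,e_k]$. Lemma \ref{lem:cube}
completes the proof. \qed

\begin{remark}
At the parameters $z$ for which the points are distinct, the rings $A(\cD_z)$ all have the same $M$-graded Hilbert function,
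since $h^0$ on $\bP^1$ depends only on the degree. Thus neither the polyhedral coefficients nor this function determine the
Cohen--Macaulay property, and the maps in the complexes $K_\bullet(u)$ cannot be dispensed with.
\end{remark}

\begin{thebibliography}{BBR}

\bibitem[AH]{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334}
(2006), 557--607.

\bibitem[BBR]{BBR} M.~Brun, W.~Bruns and T.~R\"omer, \emph{Cohomology of partially ordered sets and local cohomology of section
rings}, Adv. Math. \textbf{208} (2007), 210--235.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[GR]{GR} H.~Grauert and O.~Riemenschneider, \emph{Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf
komplexen R\"aumen}, Invent. Math. \textbf{11} (1970), 263--292.

\bibitem[HO]{HO} R.~Hartshorne and A.~Ogus, \emph{On the factoriality of local rings of small embedding codimension}, Comm.
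Algebra \textbf{1} (1974), 415--437.

\bibitem[Hoc]{Ho} M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes},
Ann. of Math. \textbf{96} (1972), 318--337.

\bibitem[IS]{IS} N.~Ilten and H.~S\"u\ss{}, \emph{Polarized complexity-1 $T$-varieties}, Michigan Math. J. \textbf{60} (2011),
561--578.

\bibitem[Ish]{Is} M.-N.~Ishida, \emph{The local cohomology groups of an affine semigroup ring}, in: Algebraic geometry and
commutative algebra, Vol.~I, Kinokuniya, 1988, 141--153.

\bibitem[Kov]{Ko} S.~Kov\'acs, \emph{Irrational centers}, Pure Appl. Math. Q. \textbf{7} (2011), 1495--1515.

\bibitem[LS]{LS} A.~Liendo and H.~S\"u\ss{}, \emph{Normal singularities with torus actions}, Tohoku Math. J. \textbf{65}
(2013), 105--130.

\bibitem[Rei]{Re} G.~Reisner, \emph{Cohen--Macaulay quotients of polynomial rings}, Adv. Math. \textbf{21} (1976), 30--49.

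\bibitem[Val]{Va} L.~Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing, 1979,
249--261.

\bibitem[Wat]{Wa} K.-i.~Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J.
\textbf{83} (1981), 203--211.

\end{thebibliography}

\end{document}
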